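\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\tK}{\widetilde{K}^0}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Torsion and positivity]{Torsion and positivity in the $K_0$-groups of AH algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An {\it AH algebra} is an inductive limit of finite direct sums of corners of matrix algebras over commutative C*-algebras. Every countable weakly unperforated simple Riesz group is known to be the ordered $K_0$-group of a simple AH algebra, and perforation is also known to occur. In this paper, we show that there is a countable simple Riesz group which is not the ordered $K_0$-group of any AH algebra. The obstruction is a local-global principle: a class in the $K_0$-group of an AH algebra is positive provided that, for each prime $p$, it can be made positive by adding a torsion element of order prime to $p$. We also prove that this principle is sharp, by determining which subsets of a coset of a finite subgroup can be cut out by the positive cone of a simple AH algebra.
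\end{abstract}

\maketitle

\section{Introduction}

An {\it AH algebra} is an inductive limit of C*-algebras which are finite direct sums of algebras of the form $eM_n(C(X))e$, where $X$ is a compact Hausdorff space and $e$ is a projection. These algebras are among the basic models of the classification program, and one would like to know which ordered groups occur as their $K_0$-groups. Elliott and Gong \cite{EG} (see also \cite[Section 3.3]{Rordam}) showed that every countable weakly unperforated simple Riesz group is the $K_0$-group of a simple AH algebra. Their building blocks have base spaces of small dimension.

\medskip

The picture changes when the dimensions are allowed to grow quickly. Villadsen \cite{Villadsen} used Chern classes to construct simple AH algebras whose $K_0$-groups are not weakly unperforated. With more general subhomogeneous building blocks, Elliott and Villadsen \cite{EV} and Toms \cite{Toms} realized various perforated orders on $\Z$. On the algebraic side, Wehrung \cite{Wehrung} showed that perforated simple Riesz groups are abundant, and very recently such a group was obtained as the $K_0$-group of a simple approximately subhomogeneous algebra of real rank zero and stable rank one \cite{RR0}. This leaves the question of whether weak unperforation is needed at all in the range theorem: is every countable simple Riesz group the $K_0$-group of a simple AH algebra? The results just mentioned all enlarge the known range, and we are not aware of any earlier restriction on the simple Riesz groups that can occur.

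We answer this question in the negative. For a subset $S$ of a finite abelian group $T=\bigoplus_p T_p$, we write $S_p$ for the image of $S$ in the $p$-primary component $T_p$. Our main result is the following.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item Let $A$ be an AH algebra and let $x\in K_0(A)$. Then $x\ge 0$ if and only if for every prime $p$ there is $t\in K_0(A)$, of finite order prime to $p$, such that $x+t\ge 0$.
\item There is a countable simple Riesz group which admits no order embedding into the $K_0$-group of any AH algebra.
\item Let $S$ be a nonempty subset of a finite abelian group $T$. There exist an AH algebra $A$, a class $x\in K_0(A)$ and a group embedding $\iota\colon T\to K_0(A)$ such that
$$S=\{t\in T \mid x+\iota(t)\ge 0\}$$
if and only if $S=\prod_p S_p$. In that case $A$ can be taken to be separable, unital, simple and of stable rank one.
\end{enumerate}
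\end{theorem}

No hypothesis on simplicity, real rank or dimension growth is made in part (1). Its simplest consequence is that the implication
\begin{equation}
\label{eq:law}
x\ge 0,\quad y\ge 0,\quad 6x=6y \quad\Longrightarrow\quad 2y\le 3x
\end{equation}
holds in the $K_0$-group of every AH algebra. Part (3) shows that two distinct primes are needed for such a phenomenon, since it imposes no condition on $S$ when $T$ is a $p$-group. R\o rdam and Villadsen \cite{RV} studied a related question, the order on $K_0(M_k(\C)*M_l(\C))$ for the universal unital free product, and computed it when $k$ is a prime not dividing $l$.

We first work with vector bundles over finite complexes. The tool for part (1) is the classical method of mixing homotopy types at different primes, due to Zabrodsky \cite{Zabrodsky} and Sullivan \cite{Sullivan}. It applies because maps into $BU(r)$ are determined rationally by their stable classes. For part (3), we build a complex on which a single Chern class detects one prescribed element of a finite $p$-group, and then follow Villadsen's construction \cite{Villadsen}. We do not settle the range problem for approximately subhomogeneous or nuclear C*-algebras, nor for torsion-free groups (see Remark \ref{rem:scope}).

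\medskip

\noindent{\bf Contents.} Section \ref{sect:prels} fixes the terminology and introduces the mixing property for preordered groups. In Section \ref{sect:bundles}, we establish this property for the K-theory of a finite complex (Theorem \ref{thm:bundles}). In Section \ref{sect:AH}, we pass to direct limits and deduce the first two parts of Theorem \ref{thm:main} (Theorems \ref{thm:AH} and \ref{thm:riesz}). Section \ref{sect:complexes} contains the construction of finite complexes with prescribed positive classes (Proposition \ref{prop:complex}). Finally, in Section \ref{sect:simple}, we transfer these examples to simple AH algebras and complete the proof of part (3).

\section{Preliminary definitions}
\label{sect:prels}

A {\it preordered group} is an abelian group $G$ together with a submonoid $G^+$. We write $x\le y$ when $y-x\in G^+$. It is an {\it ordered group} if moreover $G^+\cap(-G^+)=\{0\}$ and $G=G^+-G^+$. An element $u\ge 0$ is an {\it order unit} if every element of $G$ is dominated by a multiple of $u$. A nonzero ordered group is {\it simple} if all its nonzero positive elements are order units, and a simple group is {\it weakly unperforated} if $nx>0$ for some $n\ge 1$ implies $x>0$. A {\it Riesz group} is an ordered group in which, whenever $a_1,a_2\le b_1,b_2$, there is $z$ with $a_1,a_2\le z\le b_1,b_2$. An {\it order embedding} is an injective homomorphism $\iota\colon G\to H$ with $\iota^{-1}(H^+)=G^+$.

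For a C*-algebra $A$, the monoid $K_0(A)^+$ consists of the classes of projections in matrix algebras over $A$. Thus the positive elements of $K^0(X)=K_0(C(X))$ are the classes of complex vector bundles. The functor $K_0$ preserves direct limits of preordered groups, and the inclusion of a full corner induces an order isomorphism; see \cite{Black}. When $X$ is a connected finite complex, we identify $\tK(X)=[X,BU]$ with the group of classes of rank zero, and an integer $r\in K^0(X)$ stands for $r$ times the class of the trivial line bundle.

Let $P$ be a set of primes and let $P'$ be its complement. A torsion element $t$ of an abelian group has a unique decomposition
$$t=t_P+t_{P'},$$
where the order of $t_P$ is a product of primes in $P$, and the order of $t_{P'}$ is a product of primes in $P'$. Both summands are integer multiples of $t$, and the decomposition is preserved by homomorphisms. We write $t_p$ for $t_{\{p\}}$.

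\begin{definition}
\label{def:mixing}
A preordered group $G$ has the {\it mixing property} if
$$x\ge 0,\quad x+t\ge 0\quad\Longrightarrow\quad x+t_P\ge 0$$
for every $x\in G$, every torsion element $t\in G$ and every set of primes $P$.
\end{definition}

\begin{lemma}
\label{lem:consequences}
Let $G$ be a preordered group with the mixing property, and let $x\in G$.
\begin{enumerate}
\item[(a)] If $s,t$ are torsion elements with $x+s\ge 0$ and $x+t\ge 0$, then $x+s_P+t_{P'}\ge 0$ for every set of primes $P$.
\item[(b)] If for every prime $p$ there is a torsion element $t^{(p)}$ of order prime to $p$ such that $x+t^{(p)}\ge 0$, then $x\ge 0$.
\item[(c)] The implication \eqref{eq:law} holds in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the definition to the positive element $x+t$ and the torsion element $s-t$.

For (b), choose a torsion element $t$ of least possible order such that $x+t\ge 0$. Suppose that a prime $p$ divides its order. Part (a), with $s=t^{(p)}$ and $P=\{p\}$, gives $x+(t-t_p)\ge 0$. Since $t-t_p$ has smaller order than $t$, this is a contradiction. So $t=0$.

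For (c), put $t=y-x$. Then $6t=0$, so that $t_3=-2t$. Hence $3x-2y=x+t_3\ge 0$.
\end{proof}

\begin{lemma}
\label{lem:permanence}
The mixing property is preserved by finite direct sums and by direct limits of preordered groups.
\end{lemma}

\begin{proof}
For direct sums one argues coordinatewise. Let $G=\varinjlim G_i$, and let $x,y\in G^+$ satisfy $N(y-x)=0$ for some $N\ge 1$. For a sufficiently large index $i$, we can lift $x$ and $y$ to elements $x',y'\in G_i^+$ with $N(y'-x')=0$. Then $x'+(y'-x')_P$ is positive in $G_i$, and its image in $G$ is $x+(y-x)_P$.
\end{proof}

\section{Mixing vector bundles}
\label{sect:bundles}

The aim of this section is to show that $K^0(X)$ has the mixing property when $X$ is a finite CW complex.

For a set of primes $P$, let $\Z_P\subseteq\Q$ be the ring obtained from $\Z$ by inverting the primes in $P'$. We use the following facts about localization, for which we refer to \cite{Sullivan} and \cite[Chapter II]{HMR}. Every simply connected CW complex $Y$ has a localization $Y\to Y_P$, natural up to homotopy, which induces the map $\pi_*(Y)\to\pi_*(Y)\otimes\Z_P$ on homotopy groups. For $P=\emptyset$ we get the rationalization $Y_\Q$. Moreover, if $X$ is a connected finite complex, then the map $BU\to BU_P$ induces an identification
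\begin{equation}
\label{eq:localK}
[X,BU_P]\cong \tK(X)\otimes\Z_P .
\end{equation}
The next lemma is the standard fracture square. We recall the short argument.

\begin{lemma}
\label{lem:fracture}
Let $X$ and $Y$ be CW complexes, with $Y$ simply connected. Suppose that $f,g\colon X\to Y$ become homotopic as maps into $Y_\Q$. Then there is $h\colon X\to Y$ which is homotopic to $g$ as a map into $Y_P$, and homotopic to $f$ as a map into $Y_{P'}$.
\end{lemma}

\begin{proof}
Consider the homotopy commutative square
$$
\begin{CD}
Y @>>> Y_P\\
@VVV @VVV\\
Y_{P'} @>>> Y_\Q ,
\end{CD}
$$
and let $Z$ be the homotopy pullback of $Y_P\to Y_\Q\leftarrow Y_{P'}$. The sequence
$$0\to\Z\to\Z_P\oplus\Z_{P'}\to\Q\to 0$$
is exact, and stays exact after tensoring with $\pi_n(Y)$, because $\Q$ is flat. The Mayer--Vietoris sequence for the homotopy groups of $Z$ therefore shows that $Y\to Z$ is a weak equivalence. The maps $g\colon X\to Y_P$ and $f\colon X\to Y_{P'}$, together with a homotopy between their rationalizations, define a map $X\to Z$. Any lift of it to $Y$, up to homotopy, has the required properties.
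\end{proof}

\begin{theorem}
\label{thm:bundles}
Let $E$ and $F$ be complex vector bundles over a finite CW complex $X$, and assume that $t=[F]-[E]$ has finite order in $K^0(X)$. Then for every set of primes $P$ there is a vector bundle $H$ over $X$ with $[H]=[E]+t_P$.
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. Since $t$ has finite order, the bundles $E$ and $F$ have the same rank $r$, and we may assume that $r\ge 1$. Let $f,g\colon X\to BU(r)$ classify $E$ and $F$, respectively.

The Chern character of $t$ vanishes. By Newton's identities, $E$ and $F$ thus have the same rational Chern classes. As $H^*(BU(r);\Q)=\Q[c_1,\dots,c_r]$, the Chern classes define a homotopy equivalence
$$BU(r)_\Q\simeq\prod_{i=1}^r K(\Q,2i).$$
It follows that $f$ and $g$ are homotopic as maps into $BU(r)_\Q$. Let $h\colon X\to BU(r)$ be given by Lemma \ref{lem:fracture}, and let $H$ be the bundle of rank $r$ that it classifies.

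We now compose with $BU(r)\to BU$. By \eqref{eq:localK} and the naturality of localization, the class $[H]-[F]$ vanishes in $\tK(X)\otimes\Z_P$. This means that it has finite order, divisible only by primes in $P'$. In the same way, the order of $[H]-[E]$ is finite and divisible only by primes in $P$. Since
$$t=([H]-[E])+([F]-[H]),$$
the uniqueness of the decomposition $t=t_P+t_{P'}$ gives $[H]-[E]=t_P$.
\end{proof}

\section{The positive cone of an AH algebra}
\label{sect:AH}

We now extend Theorem \ref{thm:bundles} to AH algebras, and then look for a simple Riesz group in which its conclusion fails.

\begin{theorem}
\label{thm:AH}
If $A$ is an AH algebra, then $K_0(A)$ has the mixing property. In particular, part {\rm (1)} of Theorem \ref{thm:main} holds, and so does \eqref{eq:law}.
\end{theorem}

\begin{proof}
A compact Hausdorff space $X$ is an inverse limit of finite polyhedra \cite[Chapter X]{ES}. Hence $K^0(X)$ has the mixing property, by Theorem \ref{thm:bundles} and Lemma \ref{lem:permanence}. An algebra $eM_n(C(X))e$ is a full corner of $M_n(C(X'))$, where $X'$ is the clopen set on which $e$ does not vanish, so its preordered $K_0$-group is $K^0(X')$. A second application of Lemma \ref{lem:permanence} gives the mixing property for $K_0(A)$.

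The remaining statements follow from Lemma \ref{lem:consequences}. For the ``only if'' part of Theorem \ref{thm:main}(1), take $t=0$.
\end{proof}

The following embedding result is due to Wehrung \cite{Wehrung}. We include a direct proof of the case that we need.

\begin{lemma}
\label{lem:embedding}
Every countable simple ordered group $G$ admits an order embedding into a countable simple Riesz group.
\end{lemma}

\begin{proof}
Fix a nonzero $u\in G^+$, and let $a_1,a_2\le b_1,b_2$ in $G$. We will construct an order embedding of $G$ into a countable simple ordered group $G'$ containing an element $z$ with $a_1,a_2\le z\le b_1,b_2$. This suffices. Indeed, the union of a chain of simple ordered groups along order embeddings is simple, and all quadruples can be dealt with in countably many steps.

If $a_i=b_j$ for some $i,j$, take $G'=G$ and $z=a_i$. Otherwise the four differences $b_j-a_i$ are order units. There is then $M\ge 1$ such that any sum of at least $M$ of these differences, with repetitions allowed, dominates $2u$. Put $G'=G\oplus\Z z$, and let $C\subseteq G'$ be the monoid generated by $G^+\setminus\{0\}$ and by the elements
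\begin{equation}
\label{eq:generators}
kw-lu,\qquad w\in\{z-a_1,\,z-a_2,\,b_1-z,\,b_2-z\},\quad k\ge 1,\quad 0\le l<\frac{k}{2M}.
\end{equation}

We claim that a nonempty sum $g$ of these generators which lies in $G$ belongs to $G^+\setminus\{0\}$. This is clear if no generator \eqref{eq:generators} occurs. Otherwise, since the coefficient of $z$ in $g$ is zero, the terms $z-a_i$ and the terms $b_j-z$ occur the same total number $m\ge 1$ of times. Pairing them off, we obtain
$$g=g_0+d_1+\dots+d_m-lu,$$
where $g_0\in G^+$, each $d_\nu$ is one of the differences $b_j-a_i$, and $0\le l<m/M$. If $l=0$, then $g>0$. If $l\ge 1$, we can divide the $d_\nu$ into $l$ groups with at least $M$ members each, and so $g\ge 2lu-lu>0$. This proves the claim. It follows that $C\cap G=G^+$ and $C\cap(-C)=\{0\}$.

Order $G'$ by $C$. Then $a_1,a_2\le z\le b_1,b_2$, and so $u$ is an order unit of $G'$. For a generator \eqref{eq:generators}, the element
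$$n(kw-lu)-u=nkw-(nl+1)u$$
is again of the form \eqref{eq:generators} when $n$ is large. Hence every generator of $C$ has a multiple dominating $u$, and $G'$ is simple.
\end{proof}

\begin{theorem}
\label{thm:riesz}
There is a countable simple Riesz group which admits no order embedding into $K_0(A)$ for any AH algebra $A$.
\end{theorem}

\begin{proof}
Let $G_0=\Z\oplus\Z/6$, and let $G_0^+$ be the monoid generated by $x=(1,0)$ and $y=(1,1)$. Nonzero elements of $G_0^+$ have positive first coordinate, and $G_0^+$ contains every element whose first coordinate is at least $5$. So $G_0$ is a simple ordered group. We have $6x=6y$. On the other hand $3x-2y=(1,4)$ is not positive, because $x$ and $y$ are the only positive elements with first coordinate $1$.

Thus \eqref{eq:law} fails in $G_0$, and hence in every preordered group into which $G_0$ order-embeds. By Lemma \ref{lem:embedding}, one such group is a countable simple Riesz group. The result now follows from Theorem \ref{thm:AH}.
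\end{proof}

\section{Finite complexes with prescribed positive classes}
\label{sect:complexes}

In this section we prove the commutative version of Theorem \ref{thm:main}(3). We will work in the lowest dimension in which a class of positive rank can fail to be positive, where positivity is decided by one Chern class.

\begin{lemma}
\label{lem:criterion}
Let $r\ge 1$, let $X$ be a connected finite complex of dimension at most $2r+2$, and let $\zeta\in K^0(X)$ have rank $r$. Then $\zeta\ge 0$ if and only if $c_{r+1}(\zeta)=0$ in $H^{2r+2}(X;\Z)$.
\end{lemma}

\begin{proof}
The condition is necessary, since $c_{r+1}$ vanishes on bundles of rank $r$. Conversely, the rank of $\zeta+1$ is at least half the dimension of $X$, so $\zeta+1=[V]$ for a bundle $V$ of rank $r+1$ \cite[Chapter 9]{Husemoller}. The Euler class $c_{r+1}(V)=c_{r+1}(\zeta)$ is the first obstruction to the existence of a nowhere vanishing section of $V$, and there are no further obstructions because $\dim X\le 2r+2$. If it vanishes, then $V$ splits off a trivial line bundle, whose complement represents $\zeta$.
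\end{proof}

Let $q>1$ be a power of a prime $p$. Let $\mu_q\colon BU\to BU$ represent multiplication by $q$ in reduced K-theory, and let $\kappa\colon F_q\to BU$ be its homotopy fibre. The space $F_q$ is connected. A map from a connected finite complex $X$ to $F_q$ determines a class $\tau\in\tK(X)$ with $q\tau=0$. We denote by $c=1+c_1+c_2+\cdots$ the universal total Chern class.

\begin{lemma}
\label{lem:fibre}
There is a class $z_q\in H_{2q-2}(F_q;\F_p)$ such that, for $0\le n\le q-1$,
$$\langle\kappa^*(c^n),z_q\rangle=\begin{cases}1&\text{if } n=q-1,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
All coefficients are in $\F_p$. We have
$$\mu_q^*(c)=c^q=1+c_1^q+c_2^q+\cdots,$$
so that $\mu_q^*(c_i)=0$ for $1\le i<q$. The fibration $U\to F_q\to BU$ is the pullback of the universal $U$-bundle along $\mu_q$. In its Serre spectral sequence, the exterior generator $x_{2i-1}$ of $H^*(U)$ transgresses to $\mu_q^*(c_i)$. Therefore $x_1,x_3,\dots,x_{2q-3}$ are permanent cycles. Together with $H^*(BU)$, they generate the $E_2$-page in total degrees at most $2q-2$. So no nonzero differential arrives in total degree $2q-2$, and $\kappa^*$ is injective on $H^{2q-2}(BU)$. Dually, $\kappa_*$ maps onto $H_{2q-2}(BU)$.

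The monomials in the $c_i$ form a basis of $H^*(BU)$. Choose $z_q$ so that $\kappa_*(z_q)$ takes the value $1$ on $c_1^{q-1}$ and the value $0$ on all the other monomials of the same degree. Then $\langle\kappa^*(c^n),z_q\rangle=\binom{n}{q-1}$, as required.
\end{proof}

Lemma \ref{lem:criterion} involves integral cohomology, whereas Lemma \ref{lem:fibre} only gives information modulo $p$. The next lemma removes the difference.

\begin{lemma}
\label{lem:topcell}
Let $Y$ be a path connected space, let $n\ge 3$, and let $z\in H_n(Y;\F_p)$. There are a connected finite complex $X$ of dimension $n$, a map $f\colon X\to Y$ and a class $z'\in H_n(X;\F_p)$ such that $f_*(z')=z$ and evaluation on $z'$ is an isomorphism $H^n(X;\Z)\to\F_p$.
\end{lemma}

\begin{proof}
The class $z$ comes from a connected finite complex of dimension at most $n$, so we may assume that $Y$ is such a complex. Let $Y'$ be its $(n-1)$-skeleton. Represent $z$ by an integral cellular chain $w$ whose boundary is divisible by $p$. The characteristic maps of the $n$-cells show that the Hurewicz map $\pi_n(Y,Y')\to H_n(Y,Y';\Z)$ is onto. Hence $w$ is represented by a map $\omega\colon(D^n,S^{n-1})\to(Y,Y')$. Let $\alpha\in\pi_{n-1}(Y')$ be its boundary, and put
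$$X=(Y'\vee S^{n-1})\cup_{\alpha+p\sigma}e^n,$$
where $\sigma$ is the inclusion of the new sphere. Collapsing this sphere takes the attaching map to $\alpha$. Using $\omega$, we can thus extend the collapse to a cellular map $f\colon X\to Y$ which takes the cell $e^n$ to the chain $w$.

The cellular boundary of $e^n$ is $\partial w+p\sigma$. So $e^n$ is a cycle modulo $p$, and its class $z'$ satisfies $f_*(z')=z$. Moreover, the greatest common divisor of the coefficients of this boundary is exactly $p$. It follows that $H^n(X;\Z)$ is cyclic of order $p$, generated by the cochain dual to $e^n$.
\end{proof}

\begin{lemma}
\label{lem:oneelement}
Let $T$ be a nonzero finite abelian $p$-group, let $a\in T$, and let $r\ge|T|$. There are a connected finite complex $X$ of dimension $2r+2$ with $H^{2r+2}(X;\Z)\cong\Z/p$, a class $\xi\in K^0(X)$ of rank $r$, and a homomorphism $\tau\colon T\to\tK(X)$ such that
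$$c_{r+1}(\xi+\tau(t))\ne 0\quad\Longleftrightarrow\quad t=a .$$
\end{lemma}

\begin{proof}
Write $T=\Z/q_1\oplus\dots\oplus\Z/q_k$, with all $q_j>1$. Since $\sum_j(q_j-1)<|T|$, the integer $m=r+1-\sum_j(q_j-1)$ is positive. Set
$$Y=F_{q_1}\times\dots\times F_{q_k}\times(S^2)^m,\qquad z=z_{q_1}\times\dots\times z_{q_k}\times[S^2]\times\dots\times[S^2].$$
Then $z\in H_{2r+2}(Y;\F_p)$. Let $X$, $f$ and $z'$ be given by Lemma \ref{lem:topcell}.

The first $k$ coordinates of $f$ determine classes $\tau_j\in\tK(X)$ with $q_j\tau_j=0$. The last $m$ coordinates determine line bundles $L_1,\dots,L_m$, pulled back from the line bundle on $S^2$ with Chern number $1$. Put $\eta=\sum_i([L_i]-1)$. For integers $0\le n_j\le q_j-1$, the Whitney formula gives
$$\Big\langle c_{r+1}\Big(\eta+\sum_j n_j\tau_j\Big),z'\Big\rangle=\prod_{j=1}^k\langle\kappa^*(c^{n_j}),z_{q_j}\rangle .$$
By Lemma \ref{lem:fibre}, this is nonzero precisely when $n_j=q_j-1$ for all $j$. Since evaluation on $z'$ is injective, and $n_j\tau_j$ depends only on $n_j$ modulo $q_j$, we conclude that, for arbitrary integers $n_j$,
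$$c_{r+1}\Big(\eta+\sum_j n_j\tau_j\Big)\ne 0\quad\Longleftrightarrow\quad n_j\equiv-1\pmod{q_j}\ \text{ for all } j.$$
It remains to set $\tau(t_1,\dots,t_k)=\sum_j t_j\tau_j$ and $\xi=r+\eta-\tau(a)-\sum_j\tau_j$.
\end{proof}

\begin{proposition}
\label{prop:complex}
Let $T$ be a finite abelian group of order $r$, and let $S\subseteq T$ be a nonempty subset with $S=\prod_pS_p$. There are a connected finite complex $X$ of dimension at most $2r+2$, a class $\xi\in K^0(X)$ of rank $r$, and an injective homomorphism $\tau\colon T\to\tK(X)$ with the following properties:
\begin{enumerate}
\item[(a)] If $t\in S$, then $\xi+\tau(t)\ge 0$.
\item[(b)] If $t\notin S$, then there is a prime $p$ such that $c_{r+1}(\xi+\tau(t))$ is nonzero in $H^{2r+2}(X;\F_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $T$ into cyclic groups, and let $X_0$ be a wedge of spaces $S^1\cup_q e^2$, one for each summand $\Z/q$. Then $\tK(X_0)\cong H^2(X_0;\Z)\cong T$. Fix an isomorphism $\tau_0\colon T\to\tK(X_0)$, and put $\xi_0=r$.

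For each prime $p$ dividing $r$ and each $a\in T_p\setminus S_p$, Lemma \ref{lem:oneelement} applied to $T_p$, $a$ and $r$ gives a triple $(X_{p,a},\xi_{p,a},\tau_{p,a})$. Let
$$X=X_0\vee\bigvee_{(p,a)}X_{p,a}.$$
Reduced K-theory and reduced cohomology take finite wedges to direct sums. So there is a class $\xi$ of rank $r$ which restricts to $\xi_0$ and to all the $\xi_{p,a}$, and there is a homomorphism $\tau$ whose components are $t\mapsto\tau_0(t)$ and $t\mapsto\tau_{p,a}(t_p)$. It is injective because $\tau_0$ is.

The restriction of $c_{r+1}(\xi+\tau(t))$ to $X_0$ is zero for dimension reasons, and its restriction to $X_{p,a}$ is nonzero exactly when $t_p=a$. If $t\in S$, all these restrictions vanish, and (a) follows from Lemma \ref{lem:criterion}. If $t\notin S$, then $t_p\notin S_p$ for some $p$. The restriction to $X_{p,t_p}$ is then a generator of $H^{2r+2}(X_{p,t_p};\Z)\cong\Z/p$, and remains nonzero modulo $p$. This gives (b).
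\end{proof}

\section{Simple AH algebras}
\label{sect:simple}

To make the examples of Section \ref{sect:complexes} simple, we use the inductive systems introduced in \cite{Villadsen}.

\begin{construction}
\label{cons:villadsen}
Let $X$ be a connected finite complex and let $r\ge 1$. For $n\ge 1$, put
$$d_n=2^{n+1}r,\qquad D_n=\prod_{i<n}d_i,\qquad N_n=\prod_{i<n}(d_i+1).$$
Since $\sum_n 1/d_n=1/(2r)$, we have
\begin{equation}
\label{eq:growth}
N_n/D_n\le e^{1/(2r)}<1+1/r .
\end{equation}
Let $X_n=X^{D_n}$, so that $X_{n+1}=(X_n)^{d_n}$, and let $A_n=M_{N_n}(C(X_n))$. Choose points $v_n\in X_n$ such that, for every $m$, the images of the points $v_n$, $n\ge m$, under the coordinate projections $X_n\to X_m$ form a dense subset of $X_m$. This can be done by fixing a countable dense subset of each $X_m$ and taking care of one of their points at each step. Define $\phi_n\colon A_n\to A_{n+1}$ by
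$$\phi_n(f)=\operatorname{diag}\big(f\circ\pi_1,\dots,f\circ\pi_{d_n},f(v_n)\big),$$
where $\pi_i\colon X_{n+1}\to X_n$ are the coordinate projections, and set $A=\varinjlim(A_n,\phi_n)$.
\end{construction}

The algebra $A$ is a separable unital AH algebra. If $f\in A_m$ is nonzero, then its image in some $A_n$ does not vanish at $v_n$. Its image in $A_{n+1}$ therefore vanishes nowhere, and is full. Hence $A$ is simple. It has stable rank one, by the theorem of Elliott, Ho and Toms \cite{EHT} that this holds for every simple unital AH algebra with diagonal connecting maps.

Let $\psi_n\colon K^0(X)\to K^0(X_n)$ and $\psi\colon K^0(X)\to K_0(A)$ be induced by the maps from $A_1=C(X)$ to $A_n$ and to $A$. By induction on $n$, a class $\zeta$ of rank $\rho$ satisfies
\begin{equation}
\label{eq:psi}
\psi_n(\zeta)=\sum_{j=1}^{D_n}\mathrm{pr}_j^*(\zeta)+(N_n-D_n)\rho,
\end{equation}
where $\mathrm{pr}_j\colon X_n\to X$ are the coordinate projections.

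\begin{theorem}
\label{thm:simple}
Let $T$ be a finite abelian group, and let $S\subseteq T$ be a nonempty subset with $S=\prod_pS_p$. There are a separable unital simple AH algebra $A$ of stable rank one, a class $x\in K_0(A)$ and a group embedding $\iota\colon T\to K_0(A)$ such that $x+\iota(t)\ge 0$ if and only if $t\in S$.
\end{theorem}

\begin{proof}
Take $X$, $r$, $\xi$ and $\tau$ from Proposition \ref{prop:complex}, and let $A$ be given by Construction \ref{cons:villadsen}. Put $x=\psi(\xi)$ and $\iota=\psi\circ\tau$.

The class $\tau(t)$ has rank zero. By \eqref{eq:psi}, restricting $\psi_n(\tau(t))$ to a copy of $X$ in $X_n$, obtained by fixing all coordinates but the first, gives back $\tau(t)$. So every $\psi_n\circ\tau$ is injective, and hence so is $\iota$.

Write $\zeta=\xi+\tau(t)$. If $t\in S$, then $\zeta\ge 0$, and so $x+\iota(t)=\psi(\zeta)\ge 0$. Now suppose that $t\notin S$, and let $p$ be a prime such that $c_{r+1}(\zeta)$ is nonzero modulo $p$. By \eqref{eq:psi}, the total Chern class of $\psi_n(\zeta)$ is the cross product of $D_n$ copies of $c(\zeta)$. As $\dim X\le 2r+2$, we get
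$$c_{(r+1)D_n}(\psi_n(\zeta))=c_{r+1}(\zeta)\times\dots\times c_{r+1}(\zeta),$$
which is nonzero modulo $p$ by the K\"unneth theorem. But the rank of $\psi_n(\zeta)$ is $rN_n$, and $rN_n<(r+1)D_n$ by \eqref{eq:growth}. Therefore $\psi_n(\zeta)$ is not the class of a vector bundle. This holds for all $n$, so $\psi(\zeta)$ is not positive in $K_0(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Theorems \ref{thm:AH} and \ref{thm:riesz}. In part (3), the sufficiency of the condition and the last statement are Theorem \ref{thm:simple}. For the necessity, suppose that $S=\{t\in T\mid x+\iota(t)\ge 0\}$. By Theorem \ref{thm:AH} and Lemma \ref{lem:consequences}(a), we stay inside $S$ when we replace the $p$-component of an element of $S$ by the $p$-component of another element of $S$. Doing this successively for the primes dividing $|T|$, we can reach any element of $\prod_pS_p$. Hence $S=\prod_pS_p$.
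\end{proof}

\begin{example}
Suppose that a unital AH algebra $A$ contains two unital copies of $M_6(\C)$, with minimal projections $e$ and $f$. Then $6[e]=[1]=6[f]$, and Theorem \ref{thm:AH} gives $2[f]\le 3[e]$ in $K_0(A)$. More generally, exactly $21$ of the $63$ nonempty subsets of $\Z/6\cong\Z/2\oplus\Z/3$ occur in Theorem \ref{thm:main}(3).

The behaviour at a prime power $q$ is different. Taking $T=\Z/q$ and $S=\{0,1\}$, we obtain a simple unital AH algebra with positive classes $x,y$ such that $y-x$ has order $q$, and such that $x+j(y-x)$ is positive only for $j\equiv 0,1\pmod q$.
\end{example}

\begin{remark}
\label{rem:scope}
Every torsion-free preordered group has the mixing property, so our results say nothing about torsion-free Riesz groups. Also, the proof of Theorem \ref{thm:bundles} rests on the fact that two vector bundles with the same rank and the same rational Chern classes have rationally homotopic classifying maps. We have no substitute for this fact over a general subhomogeneous algebra, and we leave open whether Theorem \ref{thm:AH} extends to approximately subhomogeneous algebras.
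\end{remark}

\begin{thebibliography}{99}

\bibitem{Black} B. Blackadar, ``K-Theory for Operator Algebras'', Second Edition, Cambridge Univ. Press, Cambridge, 1998.

\bibitem{ES} S. Eilenberg, N. Steenrod, ``Foundations of Algebraic Topology'', Princeton Univ. Press, Princeton, 1952.

\bibitem{EG} G. A. Elliott, G. Gong, \emph{On the classification of C*-algebras of real rank zero, II}, Ann. of Math. {\bf 144} (1996), 497--610.

\bibitem{EHT} G. A. Elliott, T. M. Ho, A. S. Toms, \emph{A class of simple C*-algebras with stable rank one}, J. Funct. Anal. {\bf 256} (2009), 307--322.

\bibitem{EV} G. A. Elliott, J. Villadsen, \emph{Perforated ordered $K_0$-groups}, Canad. J. Math. {\bf 52} (2000), 1164--1191.

\bibitem{HMR} P. Hilton, G. Mislin, J. Roitberg, ``Localization of Nilpotent Groups and Spaces'', North-Holland Math. Studies 15, Amsterdam, 1975.

\bibitem{Husemoller} D. Husemoller, ``Fibre Bundles'', Third Edition, Graduate Texts in Math. 20, Springer, New York, 1994.

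\bibitem{RR0} \emph{On simple C*-algebras of real rank zero}, preprint (2026), arXiv:2612.22470.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci. 126, Springer, Berlin, 2002, 1--145.

\bibitem{RV} M. R\o rdam, J. Villadsen, \emph{On the ordered $K_0$-group of universal, free product C*-algebras}, K-Theory {\bf 15} (1998), 307--322.

\bibitem{Sullivan} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. {\bf 100} (1974), 1--79.

\bibitem{Toms} A. S. Toms, \emph{Strongly perforated $K_0$-groups of simple C*-algebras}, Canad. Math. Bull. {\bf 46} (2003), 457--472.

\bibitem{Villadsen} J. Villadsen, \emph{Simple C*-algebras with perforation}, J. Funct. Anal. {\bf 154} (1998), 110--116.

\bibitem{Wehrung} F. Wehrung, \emph{Embedding simple commutative monoids into simple refinement monoids}, Semigroup Forum {\bf 56} (1998), 104--129.

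\bibitem{Zabrodsky} A. Zabrodsky, \emph{Homotopy associativity and finite CW complexes}, Topology {\bf 9} (1970), 121--128.

\end{thebibliography}
\end{document}
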